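\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title[Focusing waves at a logarithmic rate]{Focusing waves in unknown media at a logarithmic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

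\begin{document}

\begin{abstract}
We consider the wave equation with unknown coefficients on a compact Riemannian manifold with boundary. The data is the Neumann-to-Dirichlet map on an open part of the boundary, known up to an error $\delta$. We give a finite time reversal iteration that produces a wave focusing at a point specified in travel time coordinates, with error $O(|\log\delta|^{-\theta})$. In general, sources of size polynomial in $1/\delta$ cannot do better than a logarithmic rate. The main step is a unique continuation estimate in which the loss is only polynomial in the inverse distance to the light cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact manifold with boundary, and let $u=u^f$ solve
\begin{equation}\label{wave}
\begin{cases}
u_{tt}+\A u=0\quad\text{in }M\times\R_+,\\
u|_{t=0}=u_t|_{t=0}=0,\\
\p_\nu u|_{\p M\times\R_+}=f,
\end{cases}
\end{equation}
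where $\A$ is a selfadjoint second order elliptic operator. Its coefficients are unknown. We may send and record waves on an open set $\Gamma\subset\p M$, and the records have an error of size $\delta$. We construct a source $f$ for which $(u(T),u_t(T))$ is close to a multiple of $(\delta_y,0)$, and we prove that the error is bounded by a negative power of $|\log\delta|$.

Physical time reversal \cite{Fink} refocuses a wave at the source or scatterer that emitted it. Dahl, Kirpichnikova and Lassas \cite{DKL} showed that no scatterer is needed. They combined the boundary control method \cite{Bel,KKL} with the iteration of \cite{BKLS}, and obtained waves converging to a multiple of $(\delta_y,0)$. The journal version of \cite{DKL} also treats data on a part of the boundary. Kirpichnikova, Korpela, Lassas and Oksanen \cite{KKLO} constructed waves converging to $(0,\delta_y)$, with control of the energy, when $\Gamma=\p M$ and $\A$ has no potential term. These are the results closest to ours. Both use exact data and nested limits, and neither gives a rate.

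The obstacle to a good rate is unique continuation. Tataru's theorem \cite{Ta1} determines a wave in a double cone from its boundary values. At a fixed distance $\eta$ from the boundary of the cone, the stability is logarithmic \cite{BKL,LL}. Focusing, however, takes place on the boundary of the cone, and the known bounds for the stability constant grow at least exponentially in $1/\eta$ \cite{BILL,FO}. For a flat geometry, Filippas and Oksanen \cite{FO} obtain the bound $(1/\eta)^{N/\eta^4}$. This gives a double logarithm up to the cone, and likewise in the boundary control method \cite{FO2}. They leave open whether the double logarithm is optimal. We show, for every smooth metric, that the loss near a small cone is only a power of $1/\eta$ (Lemma \ref{cone}). As a result, one logarithm suffices up to the wave front (Proposition \ref{UC}).

The resulting algorithm has the following features. It stops after a prescribed number of steps and tolerates noise. To our knowledge, its error bound is the first one for focusing in an unknown medium in dimension two or higher. It needs only $T>2\max_x d(x,\Gamma)$. Points of the cut locus are allowed, so for $\Gamma=\p M$ it reaches every interior point. Finally, the same iteration gives both the focusing of \cite{DKL} and the energy space focusing of \cite{KKLO}.

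Several ideas are borrowed. Gaussian smoothing in time goes back to Robbiano \cite{Rob1} and Tataru \cite{Ta1}, and the use of complex analysis in the Carleman parameter to \cite{Ta1,Hor}. Laurent and L\'eautaud \cite{LL} showed that one should propagate exponential smallness of the smoothed wave. Hyperboloids serve as Carleman weights in \cite{FO}. What is new is an estimate for one step that is uniform under scalings and Lorentz boosts. Each step then removes a fixed fraction of the gap to the cone, and $O(\log(1/\eta))$ steps are enough. The passage to the cost of controls follows \cite{Rob2}. Source regions of variable duration, and the use of the constant function as a target, appear in \cite{Oks}.

There are also limitations. The exponent $\theta$ depends on the medium, and we do not find its best value. For partial data, $y$ must be reached from $\Gamma$ by a shortest path that does not run along the boundary.

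Section \ref{sec2} contains the notation and the controllability results. Section \ref{sec3} describes the iteration and states Theorems \ref{cutoff} and \ref{main}. All proofs are in Section \ref{sec4}.

\section{Definitions}\label{sec2}

Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $m\ge2$, with distance $d$. Let $\mu>0$ and $q$ be smooth real functions, and put
\[
\A v=-\mu^{-1}\operatorname{div}_g(\mu\nabla v)+qv,\qquad \p_\nu v=\mu\, g(\nu,\nabla v),
\]
where $\nu$ is the inward unit normal. We use the measure $dV=\mu\,dV_g$ on $M$ and the Riemannian measure $dS$ on $\p M$. Norms without a subscript are $L^2$ norms, and $\one_S$ is the indicator function of $S$. We fix a non-empty open set $\Gamma\subset\p M$ and a time
\[
T>2\max_{x\in M}d(x,\Gamma).
\]
A \emph{free wave} is a solution of $e_{tt}+\A e=0$ on $M\times\R$ with $\p_\nu e=0$.

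For $\tau\in C^\infty(\p M)$ we write
\begin{gather*}
r_\tau(x)=\inf_{z\in\Gamma}\big(d(x,z)-\tau(z)\big),\qquad
\Sigma(\tau)=\{(z,t)\in\Gamma\times\R:|t|<\tau(z)\},\\
\B(\tau)=\{(z,t)\in\Gamma\times(0,T):T-t<\tau(z)\}.
\end{gather*}
By finite speed of propagation, $u^f(T)$ is supported in $\{r_\tau\le0\}$ when $f\in L^2(\B(\tau))$. If $|\nabla\tau(z)|<1$, let $\gamma^\tau_z$ be the geodesic that leaves $z$ with velocity $-\nabla\tau(z)+(1-|\nabla\tau(z)|^2)^{1/2}\nu$. For constant $\tau$ this is the normal geodesic.

\subsection{Controllability with a cost}
We call a compact, possibly empty, set $Z\subset\Gamma\times(0,\infty)$ \emph{regular for $\tau$} if, for all $(z,l)\in Z$, we have $|\nabla\tau(z)|<1$ and $\gamma_z^\tau((0,l])$ lies in the interior of $M$. Fix such $\tau$ and $Z$, and a number $c_0>0$. For $|s|\le1$ put
\[
\E_\tau(s)=\{\gamma^\tau_z(l):(z,l)\in Z,\ l\le\tau(z)+s\}\cup\{r_\tau\le s-c_0\}.
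\]
The first set may reach the front $r_\tau=s$, while the second keeps a fixed distance from it. The next two results are proved in Section \ref{secUC}.

\begin{proposition}[Stability up to the front]\label{UC}
There are $N,\e_0>0$ with the following property. Let $0<\e<\e_0$, $|s|\le1$ and $T_1=\max|\tau|+3$. If a smooth free wave satisfies
\[
\|e\|_{C^3(M\times[-T_1,T_1])}\le1,\qquad \|e\|_{L^2(\Sigma(\tau+s))}\le\exp(-\e^{-N}),
\]
then $|e(x,0)|+|e_t(x,0)|\le\e$ for all $x\in\E_\tau(s)$.
\end{proposition}

For example, let $\Gamma=\p M$ and let $\tau>0$ be constant. Take $c_0=\tau/2$, and let $Z$ consist of the minimizing normal geodesics with length in $[\tau/2,\tau]$. Then $\E_\tau(0)$ is the whole domain of influence $\{d(\cdot,\p M)\le\tau\}$.

\begin{proposition}[Cost of controls]\label{cost}
There are $N,\e_0>0$ such that the following hold for $0<\e<\e_0$ and $\|\psi\|_{H^1(M)}\le1$.
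\begin{enumerate}
\item[(i)] If $|s|\le1/2$, $\tau+s\le T$, and $\psi$ vanishes outside $\E_\tau(s-\e)$, then there is $h\in L^2(\B(\tau+s))$ with $\|u^h(T)-\psi\|\le\e$ and $\|h\|\le\exp(\e^{-N})$.
\item[(ii)] There is $f\in H^2_0((0,T);L^2(\Gamma))$ with $\|f_{tt}\|\le\exp(\e^{-N})$ and
\[
\|u^f(T)\|+\|u^f_t(T)-\psi\|+\|u^f_{tt}(T)\|\le\e .
\]
\end{enumerate}
\end{proposition}

\subsection{Operators on the boundary}
Let $H=L^2(\Gamma\times(0,T))$ and $Wf=u^f(T)$. For a smooth solution $e$ of $e_{tt}+\A e=0$, Green's formula gives
\begin{equation}\label{green}
\bra u^f(T),e_t(T)\cet-\bra u^f_t(T),e(T)\cet=\int_0^T\!\!\int_{\p M}(fe-u^f\p_\nu e)\,dS\,dt .
\end{equation}
Thus $W\colon H\to L^2(M)$ is bounded, and $W^*\phi$ is the trace of the free wave with $e(T)=0$, $e_t(T)=\phi$.

The Neumann-to-Dirichlet map $\Lambda f=u^f|_{\Gamma\times(0,2T)}$ is bounded on $L^2(\Gamma\times(0,2T))$ \cite{Ta2}. Define time reversal and the time filter by
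\[
\mathcal Rf(t)=f(2T-t),\qquad \mathcal Jf(t)=\tfrac12\one_{(0,T)}(t)\int_t^{2T-t}f(t')\,dt'.
\]
Let $K$ be the compression of $\mathcal R\Lambda\mathcal R\mathcal J-\mathcal J\Lambda$ to $H$. The Blagovestchenskii identity \cite{BKLS,DKL} states that $K=W^*W$. We also use
\[
If(t)=\int_0^tf(t')\,dt',\qquad Ef=(I^2f)(T)\in L^2(\Gamma),\qquad f\in H.
\]
Note that $\p_tu^{If}=u^f$.

We are given $dS$ on $\Gamma$ and a linear operator $\widetilde\Lambda$ with $\|\widetilde\Lambda-\Lambda\|\le\delta$. Replacing $\Lambda$ by $\widetilde\Lambda$ in $K$ gives $\widetilde K$, and $\|\widetilde K-K\|\le C\delta$. Finally, we fix a \emph{reference function} $w\in C^\infty(M)$. It need not be known, but we need $\widetilde p\in H$ with $\|\widetilde p-p\|\le C\delta$, where $p=W^*w$. There are two natural choices.
\begin{itemize}
\item If $q=0$, take $w=1$. Then $\widetilde p=p=t-T$.
\item In general, take $w=u^f(T)$ with $f\in C_0^\infty(\Gamma\times(0,T))$, and $\widetilde p=\widetilde Kf$.
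\end{itemize}

\section{Iteration and main results}\label{sec3}

\subsection{Cutoff of a wave}

\begin{definition}\label{adm}
Let $\hat z\in\Gamma$ and $\tau\in C^\infty(\p M)$ satisfy $\tau<T$, $\hat T:=\tau(\hat z)>0$ and $|\nabla\tau(\hat z)|<1$. The point $y=\gamma^\tau_{\hat z}(\hat T)$ is \emph{admissible}, with coordinates $(\hat z,\tau)$, if $\gamma^\tau_{\hat z}((0,\hat T])$ lies in the interior of $M$ and $d(y,z)\ge\tau(z)$ for all $z\in\Gamma$.
\end{definition}

For constant $\tau=\hat T$ these are the usual travel time coordinates, and the last condition says that $d(y,\Gamma)=\hat T$. The shortest path need not be unique. In particular, every interior point is admissible when $\Gamma=\p M$. A non-constant $\tau$ allows oblique geodesics.

Fix an admissible point $y$. Choose $\varphi\in C^\infty(\p M)$ that has a non-degenerate minimum $\varphi(\hat z)=0$ and is positive elsewhere. For $j=1,2$ let $\tau_j=\tau-j\varphi$ and $r_j=r_{\tau_j}$. For $\eta>0$ put
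\[
M_+=\{r_2\le\eta\},\qquad M_-=\{r_1\le-\eta\},\qquad J=M_+\setminus M_- .
\]
By Lemma \ref{geom} below, $J$ is a neighbourhood of $y$ of diameter $O(\sqrt\eta)$.

\begin{definition}\label{iter}
Let $\eta,\alpha,\beta>0$. Let $P_+$ and $P_-$ be the multiplications by the indicator functions of $\B(\tau_2+\eta)$ and $\B(\tau_1-\eta)$. On $H\times H\times H$ define
\[
L=\begin{pmatrix}
2P_+KP_+&\beta P_+KP_-&-P_+KI\\
-\beta P_-KP_+&P_-KP_-&0\\
-I^*KP_+&0&K+I^*KI+(I^2)^*KI^2+E^*E
\end{pmatrix},
\]
and let $\widetilde L$ be the same matrix with $\widetilde K$ in place of $K$. The sequence $F_n=(h_n,k_n,a_n)$ is given by $F_0=0$ and
\begin{equation}\label{scheme}
F_{n+1}=F_n-\alpha^2\big((\widetilde L+\alpha)F_n-(P_+\widetilde p,0,0)\big).
\end{equation}
\end{definition}

One step applies $\widetilde K$ to five functions, so it takes ten measurements.

\begin{theorem}[Cutoff with an error bound]\label{cutoff}
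There are $N,C,\eta_0,\beta_0>0$ with the following property. If
\[
0<\eta<\eta_0,\qquad\beta>\beta_0,\qquad 0<\alpha\le\exp(-\beta^N),\qquad\delta\le\alpha^3,\qquad n\ge\alpha^{-4},
\]
then the source $b=Ia_n$ satisfies $\|b\|\le C/\alpha$ and
\[
\|u^b(T)-\one_Jw\|+\|u^b_t(T)\|+\|u^{Ib}(T)\|_{H^1(M)}\le C\beta^{-1/2}.
\]
\end{theorem}

Let us outline the proof, which is given in Section \ref{secCut}. The iteration minimizes a quadratic functional, as in \cite{DKL}. There the wave on $J$ is obtained by subtracting two cutoffs. That would require sharp estimates along the entire fronts of $M_\pm$, including the parts that creep along $\p M$. Instead we look for one wave in $M_+$, and penalize its correlation with the waves that can be produced in $M_-$. This is the role of the unknown $k_n$. Sharp estimates are then needed only near $y$, where Proposition \ref{cost} provides them.

\subsection{Focusing of a wave}

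\begin{definition}\label{focus}
For $\theta>0$ and $0<\delta<1$ choose
\[
\eta=|\log\delta|^{-\theta},\qquad\beta=\eta^{-2m-2},\qquad\alpha=\delta^{1/3},\qquad n=\lceil\delta^{-4/3}\rceil
\]
in Definition \ref{iter}. With $b=Ia_n$, let $b_\delta=b/\bra b,\widetilde p\cet$.
\end{definition}

Our main result is the following.

\begin{theorem}[Focusing at a logarithmic rate]\label{main}
Let $y$ be admissible and $w(y)\ne0$. There is $\theta_0>0$ such that, for $0<\theta\le\theta_0$ and all sufficiently small $\delta$, the source $b_\delta$ is well defined, $\|b_\delta\|\le\delta^{-1/2}$, and
\begin{equation}\label{rate}
\Big|\bra u^{b_\delta}(T),\phi\cet-\frac{\phi(y)}{w(y)}\Big|\le C|\log\delta|^{-\varsigma\theta/2}\|\phi\|_{C^{0,\varsigma}(M)}
\end{equation}
for $0<\varsigma\le1$ and $\phi\in C^{0,\varsigma}(M)$. Moreover, with $\eta=|\log\delta|^{-\theta}$,
\begin{equation}\label{rate2}
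\|u^{b_\delta}(T)\|_{L^2(M\setminus B(y,C\sqrt\eta))}+\|u_t^{b_\delta}(T)\|+\|u^{Ib_\delta}(T)\|_{H^1(M)}\le C\eta .
\end{equation}
The constants do not depend on $\delta$ or on the particular noise.
\end{theorem}

We add three comments. First, for exact data $\delta$ is a free parameter, and the nested limits of \cite{DKL} become a single limit with a rate. By the Sobolev embedding, \eqref{rate} gives convergence in the dual of $H^s(M)$ for every $s>m/2$.

Second, $\p_tu^{Ib_\delta}=u^{b_\delta}$. Hence the source $Ib_\delta$ produces an artificial point source in the sense of \cite{KKLO}, and its energy outside $B(y,C\sqrt\eta)$ is $O(\eta^2)$.

Third, if $q=0$ we take $w=1$, and the limit is exactly $\delta_y$. For unknown $q$ an unknown amplitude cannot be avoided. Indeed, let $\chi>0$ be smooth and equal to $1$ near $\p M$. Replacing $(\mu,\A)$ by $(\chi^2\mu,\chi^{-1}\A\chi)$ preserves $\Lambda$ but multiplies the amplitude by $\chi(y)$.

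The logarithm is needed even in a known medium. The mechanism is the classical one of waves concentrating on a geodesic that misses the boundary, compare \cite{Leb}.

\begin{proposition}\label{lower}
Let $M=\{x\in S^m:x_{m+1}\le1/2\}$, $\A=-\Delta$, $\Gamma=\p M$ and $y=(1,0,\dots,0)$. There is $c>0$ such that, if $0<\e<c$ and $b\in H$ satisfies
\[
|\bra u^b(T),\phi\cet-\phi(y)|\le\e\|\phi\|_{C^{0,1}(M)}\quad\text{for all }\phi\in C^{0,1}(M),
\]
then $\|b\|\ge ce^{c/\e}$. In particular, sources bounded by a power of $1/\delta$ have error at least a constant times $|\log\delta|^{-1}$.
\end{proposition}

\section{Proofs}\label{sec4}

\subsection{Continuation across hyperboloids}\label{secHyp}
Embed $M$ in a closed manifold $X$ and extend $g,\mu,q$ smoothly. Then $\mu^{1/2}\A\mu^{-1/2}=-\Delta+V$ with $V$ smooth, and we put $\cP=\p_t^2-\Delta+V$. In this subsection we work on $X\times\R$ with the measure $dV_g\,dt$, the distance is that of $X$, and $\|\cdot\|_\Omega$ is the norm of $L^2(\Omega)$. Fix $R\in(0,1)$ below the injectivity radius and so small that $|\nabla^2d(\cdot,x_0)|\le4/(3d(\cdot,x_0))$ in every punctured ball $B(x_0,R)\setminus\{x_0\}$. Constants $C$ may depend on $X,g,V,R$. \emph{Absolute} constants depend on nothing.

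Let $G_\lambda$ be convolution in $t$ with $(\lambda/2\pi)^{1/2}e^{-\lambda t^2/2}$. It commutes with $\cP$ and does not increase Sobolev norms. Also $G_\lambda G_{\lambda'}=G_{\lambda''}$, where $1/\lambda''=1/\lambda+1/\lambda'$. If $\Omega'$ contains all time translates of $\Omega$ by less than $a$, then
\begin{equation}\label{tail}
\|G_\lambda u\|_\Omega\le\|u\|_{\Omega'}+2e^{-\lambda a^2/2}\|u\| .
\end{equation}

Fix $x_0\in X$ and $R'\in(0.9R,R]$, and put
\[
R_1=R'-0.9R,\quad\rho=R'-d(\cdot,x_0),\quad Q=\rho^2-t^2,\quad D(\ell)=\{\rho>0,\ Q>\ell\}.
\]
Thus $D(0)$ is a double cone, and the sets $D(\ell)$ exhaust it. On $\{0<\rho<2R_1\}$ the function $\rho$ is smooth, $|\nabla\rho|=1$ and $\rho|\nabla^2\rho|\le1/3$. All estimates below are uniform in $x_0$ and $R'$.

In the next two lemmas we fix $0<\rho_0\le R_1$ and $0<\ell\le4\rho_0^2$, and work in the shell $A=\{\rho_0/2<\rho<2\rho_0\}$. If $(x,t)\in A$, $Q(x,t)\ge0$ and $0<c\le1$, then $|t|\le2\rho_0$, and therefore
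\begin{equation}\label{gap}
|t-t'|<c\ell/(5\rho_0)\quad\Longrightarrow\quad|Q(x,t)-Q(x,t')|<c\ell .
\end{equation}
With a small absolute constant $\kappa$, our weight is
\[
\Psi=Q-\ell-\kappa\ell(\rho/\rho_0-1)^2=:f(\rho)-t^2 .
\]

\begin{lemma}\label{carleman}
There are absolute constants $\kappa\in(0,10^{-4})$ and $C_1$ with the following property. Let $\sigma\ell\ge C$, $1\le\vartheta\le1+4\kappa\ell/\rho_0^2$, and
\[
L_\sigma=(\vartheta\p_t+2\sigma t)^2-e^{\sigma f}\Delta e^{-\sigma f}+V .
\]
Then every real $v\in H^2$ with compact support in $A\cap\{\ell/8<Q<8\ell\}$ satisfies
\[
\|v\|\le\|L_\sigma v\|+C_1(\sigma\rho_0)^{-1}\|v_t\| .
\]
\end{lemma}

\begin{proof}
Put $\epsilon=\kappa\ell/\rho_0^2\le4\kappa$. On $\supp v$ we have $|t|\le2\rho_0$ and, with absolute implied constants,
\[
\vartheta=1+O(\epsilon),\qquad f'=2\rho(1+O(\epsilon)),\qquad f''=2+O(\epsilon).
\]
The functions $\Delta f$ and $\Delta^2f$ are bounded by $C$. Write $L_\sigma-V=S_0+S_1$, where
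\[
S_0=\vartheta^2\p_t^2-\Delta-\sigma^2(f'^2-4t^2),\qquad S_1=\sigma(2Y+\operatorname{div}Y),\qquad Y=2\vartheta t\p_t+\nabla f .
\]
Integration by parts gives
\begin{align*}
2\bra S_0v,S_1v\cet&=\int4\sigma\nabla^2f(\nabla v,\nabla v)-8\sigma\vartheta^3v_t^2+\sigma^3(4f''f'^2-32\vartheta t^2)v^2-\sigma(\Delta^2f)v^2,\\
4\sigma\bra S_0v,v\cet&=\int4\sigma|\nabla v|^2-4\sigma\vartheta^2v_t^2-4\sigma^3(f'^2-4t^2)v^2 .
\end{align*}
We add these identities. For small $\kappa$, the coefficient of $\sigma^3v^2$ is
\[
4(f''-1)f'^2-(32\vartheta-16)t^2=16Q+O(\kappa\ell)\ge\ell .
\]
Let $v_\rho=g(\nabla\rho,\nabla v)$. We have $\nabla^2f=f''d\rho^2+f'\nabla^2\rho$, $\nabla^2\rho(\nabla\rho,\cdot)=0$ and $|f'||\nabla^2\rho|\le1$. Hence
\[
\nabla^2f(\nabla v,\nabla v)+|\nabla v|^2\ge(f''+1)v_\rho^2 .
\]
From $f'v_\rho=Yv-2\vartheta tv_t$ we get $f'^2v_\rho^2\ge4\vartheta^2t^2v_t^2-4\vartheta|t||v_t||Yv|$. Using also $Q<8\ell$ and $\sigma\ell\ge1$, we find
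\begin{align*}
4(f''+1)v_\rho^2-(8\vartheta^3+4\vartheta^2)v_t^2&\ge-\big(12Q/\rho^2+O(\epsilon)\big)v_t^2-O(\rho_0^{-1})|v_t||Yv|\\
&\ge-C_0\ell\rho_0^{-2}v_t^2-\sigma|Yv|^2
\end{align*}
with $C_0$ absolute. Finally,
\[
4\sigma\bra S_0v,v\cet\le\|S_0v\|^2+4\sigma^2\|v\|^2,\qquad\|S_1v\|^2\ge2\sigma^2\|Yv\|^2-C\sigma^2\|v\|^2 .
\]
Altogether,
\[
\sigma^3\ell\|v\|^2\le\|(S_0+S_1)v\|^2+C\sigma^2\|v\|^2+C_0\sigma\ell\rho_0^{-2}\|v_t\|^2 .
\]
When $\sigma\ell$ is large, the term $C\sigma^2\|v\|^2$ and the potential $V$ are absorbed on the left. The claim follows.
\end{proof}

It is essential that the coefficient of $\|v_t\|^2$ carries the same factor $\ell$ as the left side. This is what makes the next step uniform as $\ell\to0$.

\begin{lemma}\label{step}
There is an absolute constant $c_*\in(0,1/10)$ with the following property. Let $\lambda\ge C\ell^{-3}$ and $\omega=\lambda\ell^2/\rho_0^2$. If $u$ is real, $\|u\|_{H^2(X\times\R)}\le1$ and
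\[
\|u\|_{A\cap D(\ell)}+\|\cP u\|_{A\cap D(\ell/2)}\le e^{-\omega},
\]
then $\|G_\lambda u\|_\Omega\le e^{-c_*\omega}$, where $\Omega=D((1-c_*)\ell)\cap\{|\rho-\rho_0|<c_*\rho_0\}$.
\end{lemma}

\begin{proof}
Since $\omega\ge\lambda^{1/3}$, the numbers $\lambda$, $1/\ell$ and $1/\rho_0$ are bounded by powers of $\omega$, and $\omega$ is as large as we wish. The symbol $\lesssim$ will hide a factor $C\omega^C$, and $c$ denotes positive absolute constants.

Let $\chi=\chi_1(Q/\ell)\chi_2(\rho/\rho_0)$. Here $\chi_1\in C_0^\infty(1/2,4)$ equals $1$ on $[3/4,3]$, $\chi_2\in C_0^\infty(1/2,2)$ equals $1$ on $[3/4,5/4]$, and $0\le\chi_j\le1$. For $\zeta\in\mathbb C$ put
\[
\sigma=\kappa\zeta\omega/\ell,\qquad v_\zeta=G_\lambda(e^{\sigma\Psi}\chi u).
\]

\emph{Step 1: weighted bounds.} On $\supp\chi$ we have $\Psi\le3\ell$, and $\Psi\le0$ outside $D(\ell)$. Thus
\begin{equation}\label{triv}
\|v_\zeta\|\le\|e^{\sigma\Psi}\chi u\|\le1+e^{9\kappa\omega-\omega}\le2,\qquad0\le\re\zeta\le3 .
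\end{equation}
Now let $\zeta\in[1,2]$. We claim that
\begin{equation}\label{source}
\|e^{\sigma\Psi}\cP(\chi u)\|\lesssim e^{-c\omega}.
\end{equation}
The term $\chi\cP u$ contributes at most $e^{6\kappa\omega-\omega}$. At points of $\supp d\chi$ with $Q\le(1+\kappa/32)\ell$, we have either $Q\le3\ell/4$ or $|\rho/\rho_0-1|\ge1/4$. In both cases $\Psi\le-\kappa\ell/32$, which bounds $[\cP,\chi]u$ there. On the rest of $\supp\chi$ we use the inequality
\[
\|\tilde\chi\nabla_{x,t}u\|^2\le C(1+\|\nabla_{x,t}\tilde\chi\|_\infty)\|u\|_{\supp\tilde\chi}\|u\|_{H^2},
\]
with a cutoff $\tilde\chi$ that equals $1$ on that set and is supported in $A\cap D(\ell)$. It shows that this part contributes $\lesssim e^{6\kappa\omega-\omega/2}$. This proves \eqref{source}.

\emph{Step 2: smallness for $\zeta\in[1,2]$.} Since $G_\lambda t=(t+\lambda^{-1}\p_t)G_\lambda$, we have
\[
L_\sigma v_\zeta=G_\lambda\big(e^{\sigma\Psi}\cP(\chi u)\big),\qquad\vartheta=1+2\sigma/\lambda=1+2\kappa\zeta\ell/\rho_0^2 .
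\]
Let $\chi_3\in C_0^\infty(1/8,8)$ equal $1$ on $[1/4,5]$. By \eqref{gap} and \eqref{tail}, the $H^1$ norm of $v_\zeta$ on the set where $Q\notin(\ell/4,5\ell)$ is $\lesssim e^{6\kappa\omega-\omega/800}\le e^{-c\omega}$. We apply Lemma \ref{carleman} to $\chi_3(Q/\ell)v_\zeta$ and use \eqref{source}. This gives
\[
\|v_\zeta\|\le C_1(\sigma\rho_0)^{-1}\|\p_tv_\zeta\|+C\omega^Ce^{-c\omega}.
\]
Let $\xi=\sigma\rho_0/(2C_1)$. Splitting the time frequencies at $\xi$ and using \eqref{triv}, we get
\[
\|\p_tv_\zeta\|\le\xi\|v_\zeta\|+2\sqrt{2\lambda}\,e^{-\xi^2/(4\lambda)},\qquad\frac{\xi^2}{4\lambda}\ge\frac{\kappa^2\omega}{16C_1^2}.
\]
Therefore $\|v_\zeta\|\le e^{-c_1\omega}$ for $\zeta\in[1,2]$, with $c_1>0$ absolute.

\emph{Step 3: continuation to $\zeta=0$.} The map $\zeta\mapsto v_\zeta\in L^2$ is entire. So for any measurable set $\Omega'$ the function
\[
\Phi(\zeta)=\omega^{-1}\log\big(\tfrac12\|v_\zeta\|_{\Omega'}\big)
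\]
is subharmonic or identically $-\infty$. In the half disc $\{|\zeta|<3,\ \re\zeta>0\}$ we have $\Phi\le0$, and $\Phi\le-c_1$ on $[1,2]$. Compare $\Phi$ with the harmonic measure of $[1,2]$ in the slit half disc, and apply Hopf's lemma to that harmonic measure. We obtain an absolute $c_2\in(0,1)$, independent of $\Omega'$, such that
\[
\Phi(\zeta)\le-c_2\re\zeta\quad\text{for }|\zeta|\le1/2,\ \re\zeta\ge0 .
\]
Now take $\Omega'=A\cap\{\Psi\ge-c_2\ell/2\}$. If $(x,t)\in\Omega'$ and $(x,t')\in\supp\chi$, then
\[
-\Psi(x,t')\le c_2\ell/2+4\rho_0|t-t'| .
\]
For $\re\zeta\le0$, Young's inequality thus gives
\[
\|v_\zeta\|_{\Omega'}\le2\exp\big(c_2\ell|\re\sigma|/2+8\rho_0^2(\re\sigma)^2/\lambda\big),
\]
and hence $\Phi(\zeta)\le\frac{c_2}2|\re\zeta|+(\re\zeta)^2$. On the circle $|\zeta|=c_2/4$ we therefore have $\Phi\le-c_2|\re\zeta|$ on the right half and $\Phi\le\frac34c_2|\re\zeta|$ on the left half. The mean value inequality yields $\Phi(0)\le-c_2^2/(16\pi)$, that is,
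\[
\|G_\lambda(\chi u)\|_{\Omega'}\le2e^{-c\omega}.
\]

\emph{Step 4: removal of the cutoff.} If $c_*\le c_2/4$, then $\Omega\subset\Omega'$. By \eqref{gap}, the function $(1-\chi)u$ vanishes on time translates of $\Omega\cap\{Q\le2\ell\}$ by less than $\ell/(40\rho_0)$. Such translates of $\Omega\cap\{Q>2\ell\}$ stay in $A\cap D(\ell)$. So \eqref{tail} gives
\[
\|G_\lambda u\|_\Omega\le2e^{-c\omega}+e^{-\omega}+4e^{-\omega/3200},
\]
and the claim follows for small $c_*$.
\end{proof}

We now iterate. Write
\[
\cC(x_0,\Theta,r)=\{(x,t):d(x,x_0)<r,\ |t|+d(x,x_0)<\Theta\}.
\]
In the next two lemmas $u$ is real with $\|u\|_{H^2(X\times\R)}\le1$, and the heights $\Theta$ are bounded above by a fixed number.

\begin{lemma}[Polynomial loss near the cone]\label{cone}
There is an absolute constant $N_0$ such that the following holds for small $\eta>0$ and all $\lambda\ge\eta^{-7}$. If
\[
\|u\|_{\cC(x_0,\Theta,0.9R)}+\|\cP u\|_{\cC(x_0,\Theta,R)}\le\exp(-\lambda\eta^{-N_0}),
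\]
then $\|G_\lambda u\|_{\cC(x_0,\Theta-2\eta,R-2\eta)}\le\exp(-\lambda\eta^5)$.
\end{lemma}

\begin{proof}
For $\Theta\le0.9R$ this follows from \eqref{tail}. Otherwise let $R'=\min(\Theta,R)$. The time translates of $D(0)$ by at most $\Theta-R'$ lie in $\cC(x_0,\Theta,R)$. Since $D(\eta^2)\supset\{|t|<\rho-\eta\}$, the set in the conclusion is covered by $O(1/\eta)$ such translates of $D(\eta^2)$. So it suffices to show that $\|G_\lambda u\|_{D(\eta^2)}\le\exp(-c\lambda\eta^4)$.

Let $c_\circ=c_*/100$ and define
\[
\ell_j=(1-c_*)^jR^2,\qquad\lambda_j=c_\circ^j\lambda_0,\qquad u_0=u,\qquad u_{j+1}=G_{\lambda_j}u_j .
\]
For $j\ge1$ we have $u_j=G_{\bar\lambda_j}u$ with $\lambda_{j-1}/2\le\bar\lambda_j\le\lambda_{j-1}$. Let $n$ be the first index with $\ell_n\le\eta^2$, and choose $\lambda_0$ so that $\bar\lambda_n=\lambda$. As $(1-c_*)^n\ge\eta^2/2$, there is an absolute $N_0$ with $5\lambda_0\le\lambda\eta^{-N_0}$. Moreover, $\lambda_j\ell_j^3\ge c_\circ/(8\eta)$ is large for all $j\le n$.

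For $\sqrt{\ell_j}/2\le r\le R$ put $\omega_j(r)=\lambda_j\ell_j^2/r^2$, so that $\lambda_j^{1/3}\le\omega_j(r)\le4\lambda_0$. On $D(\ell_j/2)\cap\{\rho<2r\}$ we have $\rho-|t|\ge\ell_j/(8r)$. Since $\bar\lambda_j\ge500\lambda_j$, the hypothesis and \eqref{tail} give
\begin{equation}\label{data}
\|\cP u_j\|_{D(\ell_j/2)\cap\{\rho<2r\}}+\|u_j\|_{D(\ell_j/2)\cap\{R_1<\rho<2r\}}\le e^{-5\lambda_0}+Ce^{-3\omega_j(r)}\le\tfrac14e^{-\omega_j(r)} .
\end{equation}
We prove by induction on $j\le n$ that
\begin{equation}\label{ind}
\|u_j\|_{D(\ell_j)\cap\{\rho<2r\}}\le\tfrac12e^{-\omega_j(r)}\quad\text{for all }r\in[\sqrt{\ell_j}/2,R].
\end{equation}
For $j=0$ the set is empty. Assume \eqref{ind} for some $j<n$, and let $r\in[\sqrt{\ell_{j+1}}/2,R]$. The set $D(\ell_{j+1})\cap\{\rho<2r,\ \rho\le R_1\}$ is covered by $O(\log(1/\ell_j))$ shells $\{|\rho-\rho_0|<c_*\rho_0\}$ with $\sqrt{\ell_j}/2\le\rho_0\le\min(2r,R_1)$. By \eqref{data} and \eqref{ind} at the radius $\rho_0$, Lemma \ref{step} applies to $u_j$ with the parameters $\ell_j,\lambda_j,\rho_0$. Thus each shell contributes at most
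\[
\exp\big(-c_*\lambda_j\ell_j^2/(4r^2)\big)\le e^{-25\omega_{j+1}(r)}
\]
to the norm of $u_{j+1}$. The sum of these is at most $\frac14e^{-\omega_{j+1}(r)}$. The part $\rho>R_1$ is bounded by \eqref{data} for $j+1$. This proves \eqref{ind} for $j+1$.

Finally take $j=n$ and $r=R$, and note that $\omega_n(R)\ge c_\circ\lambda\eta^4/4$.
\end{proof}

A \emph{chain} of length $n$ is a sequence $(x_i,\Theta_i)$, $0\le i\le n$, with $d(x_i,x_{i+1})\le R/20$ and $\Theta_{i+1}\le\Theta_i-d(x_i,x_{i+1})$.

\begin{lemma}\label{chain}
For every $n$ there is $N$ such that, for small $\eta$ and every chain of length $n$,
\[
\|u\|_{\cC(x_0,\Theta_0,0.9R)}+\sum_{i=0}^n\|\cP u\|_{\cC(x_i,\Theta_i,R)}\le\exp(-\eta^{-N})
\]
implies $\|u\|_{\cC(x_n,\Theta_n-\eta,R-\eta)}\le\eta$.
\end{lemma}

\begin{proof}
Let $\lambda_i=\eta^{-7-(n-i)(N_0+6)}$, $u_0=u$ and $u_{i+1}=G_{\lambda_i}u_i$. We claim that
\[
\|u_{i+1}\|_{\cC(x_i,\Theta_i-2(i+1)\eta,R-2\eta)}\le\exp(-\lambda_i\eta^5).
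\]
For $i=0$ this is Lemma \ref{cone}, if $N$ is large. Assume it for some $i<n$, and put $\Theta=\Theta_{i+1}-2(i+1)\eta$. By the triangle inequality, the set above contains $\cC(x_{i+1},\Theta,0.9R)$. By \eqref{tail},
\[
\|\cP u_{i+1}\|_{\cC(x_{i+1},\Theta,R)}\le\exp(-\eta^{-N})+C\exp(-\lambda_i\eta^2).
\]
Since $\lambda_i\eta^5=\lambda_{i+1}\eta^{-N_0-1}$, Lemma \ref{cone} gives the claim for $i+1$.

Now $u_{n+1}=G_\lambda u$ with $\lambda\ge\eta^{-7}/2$, so $\|u_{n+1}-u\|\le\lambda^{-1/2}\|u_t\|\le2\eta^{7/2}$. To finish, replace $\eta$ by $\eta/(2n+2)$ and increase $N$.
\end{proof}

\subsection{Proofs of Propositions \ref{UC} and \ref{cost}}\label{secUC}
We use the following consequence of Taylor's formula. On a ball of radius $r\le1$ in $\R^k$, centred at $0$,
\begin{equation}\label{taylor}
\sum_{|\alpha|\le2}|\p^\alpha v(0)|\le C\big(r\|v\|_{C^3}+r^{-2-k/2}\|v\|_{L^2}\big).
\end{equation}

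\begin{proof}[Proof of Proposition \ref{UC}]
We write $d_X$ for the distance of $X$. The radius $R$ is chosen small, depending on $\tau,Z,c_0$ but not on $\e$ or $s$. Put $\eta=\e^2$.

Near $\p M$, let $\pi(x)$ be the closest boundary point and $\varrho(x)$ the signed distance to $\p M$, positive in $M$. Let $\chi\in C_0^\infty(-1,1)$ equal $1$ near $0$, and extend $e$ outside $M$ as $\chi(\varrho(x)/\eta)e(\pi(x),t)$. Because $\p_\nu e=0$, the extension is $C^1$ and locally $H^2$. Multiply it by $\mu^{1/2}$, by a cutoff in $C_0^\infty(-T_1,T_1)$ equal to $1$ for $|t|\le T_1-1$, and by a small constant times $\eta^2$. We obtain $u$ with $\|u\|_{H^2}\le1$. For $|t|\le T_1-1$ we have $\cP u=0$ in $M$, while outside $M$ both $u$ and $\cP u$ vanish except in the collar $-\eta<\varrho<0$.

Call a chain \emph{good} if $B(x_0,R)\cap M=\emptyset$, $\Theta_0\le T_1-1$, and the following holds. Whenever $(x',t)\in\cC(x_i,\Theta_i,R)$ and $x'$ is in the collar, the point $z'=\pi(x')$ lies in a fixed compact subset of $\Gamma$ and
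\begin{equation}\label{good}
|t|<\tau(z')+s-\eta .
\end{equation}
At such a point we apply \eqref{taylor} to the trace of $e$, with $r=\exp(-\e^{-N}/(m+3))$. It gives $|u|+|\cP u|\le Cr$. So if $N$ is large, Lemma \ref{chain} applies to good chains of bounded length, with $\eta^{m+5}$ in place of $\eta$. It follows that the $L^2$ norm of $e$ is at most $C\eta^{m+3}$ on
\begin{equation}\label{last}
\cC(x_n,\Theta_n-\eta,R-\eta)\cap(M\times\R).
\end{equation}
Suppose this set contains a ball of radius $\eta$ within distance $C\eta$ of $(x,0)$. Then \eqref{taylor} and the $C^3$ bound give $|e(x,0)|+|e_t(x,0)|\le C\eta\le\e$. It remains to find such a chain for each $x\in\E_\tau(s)$.

\emph{Case 1: $x=\gamma(l)$, where $\gamma=\gamma_z^\tau$, $(z,l)\in Z$ and $l\le\tau(z)+s$.} Extend $\gamma$ backwards in $X$. By transversality and the compactness of $Z$, there is $c'>0$ such that $d_X(\gamma(l'),\p M)\ge c'|l'|$ for $-c'\le l'\le l$, and $\gamma(l')\notin M$ for $-c'\le l'<0$. Let $l_*=R/c'$. Choose $-l_*=l_0<\dots<l_n=l-6\eta$ with steps at most $R/20$ and $n\le C/R$, and put
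\[
x_i=\gamma(l_i),\qquad\Theta_i=l-3\eta-l_i .
\]
Then $B(x_0,R)\cap M=\emptyset$. Since $\Theta_n=3\eta$, the set \eqref{last} contains the required ball.

The ball $B(x_i,R)$ can leave $M$ only if $l_i\le l_*$. Hence the points $z'$ in \eqref{good} are within distance $CR$ of $z$. On this part of $\p M$ consider the function
\[
z'\mapsto d_X(z',x_0)^2-\big(l_*+\tau(z)-\tau(z')\big)^2 .
\]
It vanishes at $z$. So does its gradient, because the tangential part of $\dot\gamma(0)$ is $-\nabla\tau(z)$. Its Hessian is $2g-2\,d\tau\otimes d\tau+O(R)$, which is positive for small $R$. Therefore $d_X(z',x_0)\ge l_*+\tau(z)-\tau(z')$. By the triangle inequality,
\begin{align*}
|t|<\Theta_i-d_X(x',x_i)&\le l-2\eta-l_i-d_X(z',x_i)\\
&\le l-2\eta+l_*-d_X(z',x_0)\le\tau(z')+s-2\eta .
\end{align*}
Thus the chain is good.

\emph{Case 2: $r_\tau(x)\le s-c_0$.} There is a point $z$, in a compact subset of $\Gamma$ depending only on $\tau$ and $c_0$, with $d(x,z)\le\tau(z)+s-3c_0/4$. Push $M$ inwards along the normals by $\varrho\mapsto\varrho+R\chi_0(\varrho)$, where $\chi_0$ is a fixed cutoff with $0\le\chi_0\le1=\chi_0(0)$. This map has Lipschitz constant $1+O(R)$, moves points by at most $R$, and has its image in $\{d(\cdot,\p M)\ge R\}$.

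Follow the normal geodesic through $z$ from $\varrho=-R$ to $\varrho=R$, and then the image of a shortest path from $z$ to $x$. This curve has length at most $d(x,z)+CR$. Place $x_0,\dots,x_n$ along it from end to end, with $n\le C/R$. Let $\Theta_0=\tau(z)+s-c_0/4$, and let $\Theta_i$ be $\Theta_0$ minus the arclength up to $x_i$.

Only balls centred on the first segment leave $M$. So again $z'$ is within $CR$ of $z$, and \eqref{good} holds for small $R$ because $|t|<\Theta_0$. Finally, $\Theta_n\ge c_0/2-CR\ge2R$, and $x$ lies in the closure of $B(x_n,R)\subset M$. Hence \eqref{last} contains the required ball.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cost}]
Let $\cT$ be a bounded operator between Hilbert spaces and let $\e'>0$. Suppose that $|\bra\psi,\phi\cet|\le\e'$ for all unit vectors $\phi$ with $\|\cT^*\phi\|\le\exp(-\e^{-N})$. Then
\[
|\bra\psi,\phi\cet|\le\e'\|\phi\|+\exp(\e^{-N})\|\psi\|\|\cT^*\phi\|\quad\text{for all }\phi .
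\]
By separation of convex sets, there is $h$ with $\|\cT h-\psi\|\le\e'$ and $\|h\|\le\exp(\e^{-N})\|\psi\|$. We will verify the hypothesis with $\e'=C\e^2$.

Let $\sigma=\e^2$, and let $\chi_\sigma$ be a standard even mollifier supported in $(-\sigma,\sigma)$. With the Neumann realization of $\A$, put
\[
\Pi=\int\chi_\sigma(t)\cos(t\sqrt\A)\,dt .
\]
This operator is selfadjoint, and $\Pi e=\chi_\sigma*e$ for free waves $e$. By the spectral theorem, $\|\psi-\Pi\psi\|\le C\sigma\|\psi\|_{H^1}$ and $\|\A^j\Pi\|\le C_j\sigma^{-2j}$. So the smoothed waves below have $C^3$ norms bounded by a fixed power of $1/\e$ on bounded time intervals. Proposition \ref{UC} applies to them after normalization, with any desired power of $\e$ as the accuracy, provided $N$ is large.

(i) Let $\cT$ be the restriction of $W$ to $L^2(\B(\tau+s))$, and let $\phi$ be as above. The free wave with $e(0)=0$ and $e_t(0)=\phi$ is odd in $t$. Hence its trace on $\Sigma(\tau+s)$ has norm $\sqrt2\|\cT^*\phi\|$. The same bound holds for $\Pi e$ on $\Sigma(\tau+s-\sigma)$. Proposition \ref{UC} gives $|\Pi\phi|\le\e^2$ on $\E_\tau(s-\sigma)\supset\E_\tau(s-\e)$. Thus
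\[
|\bra\psi,\phi\cet|\le|\bra\psi,\Pi\phi\cet|+\|\psi-\Pi\psi\|\le C\e^2 .
\]

(ii) For $h\in L^2(\Gamma\times(\sigma,T-\sigma))$ let $f=\chi_\sigma*h$ and
\[
\cT h=\big(u^f(T),u^f_t(T),u^f_{tt}(T)\big)=\big(\Pi u^h(T),\Pi u^h_t(T),-\A\Pi u^h(T)\big).
\]
Our target is $(0,\Pi\psi,0)$. By \eqref{green}, $\cT^*(\phi_0,\phi_1,\phi_2)$ is the trace of the free wave with
\[
e(T)=-\Pi\phi_1,\qquad e_t(T)=\Pi\phi_0-\A\Pi\phi_2 .
\]
Apply Proposition \ref{UC} around the time $T/2$, with $\tau=T/2$, $s=-\sigma$, $Z=\emptyset$ and $2c_0=T/2-\max d(\cdot,\Gamma)$. Then $\E_\tau(s)=M$, so $e(T/2)$ and $e_t(T/2)$ are bounded by $\e^2$. It follows that $|\bra\Pi\psi,\phi_1\cet|=|\bra\psi,e(T)\cet|\le C\e^2$. Since $\|f_{tt}\|\le C\sigma^{-2}\|h\|$, the claim follows after increasing $N$.
\end{proof}

\subsection{Proof of Theorem \ref{cutoff}}\label{secCut}
We first describe the geometry near $y$.

\begin{lemma}\label{geom}
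There are $c_0,C>0$, a neighbourhood $U$ of $y$, and a set $Z$ regular for both $\tau_1$ and $\tau_2$, such that for $j=1,2$:
\begin{enumerate}
\item[(a)] every $x\in U$ is of the form $\gamma_z^{\tau_j}(l)$ with $(z,l)\in Z$ and $l=\tau_j(z)+r_j(x)$;
\item[(b)] $\operatorname{Vol}\{x\in U:|r_j(x)-s|\le\e\}\le C\e$ for all $s\in\R$ and $\e>0$;
\item[(c)] $\{r_2\le2c_0,\ r_1\ge-2c_0\}\subset U$;
\item[(d)] $B(y,\eta)\subset J\subset B(y,C\sqrt\eta)$ for $0<\eta<c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shortest paths in $M$ are $C^1$ curves, and are geodesics in the interior \cite{AA}. Suppose $z\in\Gamma$ minimizes $d(x,\cdot)-\tau_j$, with $x\neq z$ and $|\nabla\tau_j(z)|<1$. By the first variation formula, the initial velocity of a shortest path from $z$ to $x$ has tangential part $-\nabla\tau_j(z)$. So this path follows $\gamma_z^{\tau_j}$ for as long as that geodesic stays in the interior.

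Let $Z$ be a small closed neighbourhood of $(\hat z,\hat T)$. It is regular because $\nabla\tau_j(\hat z)=\nabla\tau(\hat z)$. Admissibility shows that $r_j(y)=0$, and that $\hat z$ is the only minimizer in $\overline\Gamma$ for $x=y$. For $x$ near $y$, all minimizers $z$ are therefore near $\hat z$, and $d(x,z)$ is near $\hat T$. This proves (a).

Choose coordinates near $y$ in which $\dot\gamma^\tau_{\hat z}(\hat T)=\p_1$, and let $U$ be a small coordinate cube. The shortest paths in (a) arrive with velocity close to $\p_1$. By the first variation formula, the Lipschitz function $r_j$ increases along $\p_1$ at a rate of at least $1/2$ in $U$. Fubini's theorem gives (b).

If $z\in\overline\Gamma$ is a minimizer for $r_2(x)$, then
\begin{equation}\label{bowl}
r_1(x)\le r_2(x)-\varphi(z).
\end{equation}
So $r_2(x)\le0\le r_1(x)$ forces $z=\hat z$ and $d(x,\hat z)=\hat T$. By the first paragraph, $x=y$. Now (c) follows by compactness.

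The first inclusion in (d) holds because the $r_j$ are $1$-Lipschitz. If $x\in J$, then $x\in U$, and \eqref{bowl} gives $\varphi(z)\le2\eta$ and $|r_2(x)|\le\eta$. Hence $x=\gamma_z^{\tau_2}(l)$ with $(z,l)$ within $C\sqrt\eta$ of $(\hat z,\hat T)$. This gives the second inclusion.
\end{proof}

We fix these $Z$ and $c_0$, and take $\eta_0\le\min(c_0,1)/2$ with $\tau+\eta_0\le T$. For $v\in L^2(M)$ define the non-negative quadratic form
\[
\cD(v)=\max_{k\in H}\big(2\bra v,WP_-k\cet-\|WP_-k\|^2-\alpha\|k\|^2\big).
\]
Since $WP_-k$ is supported in $M_-$, and since $k$ can be rescaled, we have
\begin{equation}\label{D}
\cD(v)\le\|\one_{M_-}v\|^2,\qquad\bra v,WP_-k\cet^2\le\cD(v)\big(\|WP_-k\|^2+\alpha\|k\|^2\big).
\end{equation}
The functional behind the iteration is
\begin{align*}
\F(h,a)={}&\|WP_+h-w\|^2+\beta^2\cD(WP_+h)+\|WP_+h-WIa\|^2\\
&+\|Wa\|^2+\|WI^2a\|^2+\|Ea\|^2+\alpha(\|h\|^2+\|a\|^2).
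\end{align*}
It is a coercive quadratic functional, so it has a unique minimizer $(h,a)$. The maximum defining $\cD(WP_+h)$ is attained at $(P_-KP_-+\alpha)^{-1}P_-KP_+h$. Let $k$ be $\beta$ times this vector, and $F=(h,k,a)$. The definition of $k$ and the two Euler--Lagrange equations say that
\begin{equation}\label{system}
(L+\alpha)F=(P_+p,0,0).
\end{equation}

\begin{lemma}\label{minimizer}
There is $N$ such that, for $\eta<\eta_0$, large $\beta$ and $\alpha\le\exp(-\beta^N)$,
\[
\|WIa-\one_Jw\|+\|Wa\|+\|WI^2a\|+\|Ea\|\le C\beta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\e=\beta^{-2}$. Let $\chi\colon\R\to[0,1]$ be $0$ on $(-\infty,\e^2]$, $1$ on $[2\e^2,\infty)$, and affine in between. Define
\[
\psi_+=w\,\chi(\eta-r_2)\chi(\eta+r_1),\qquad\psi_-=w\,\chi(-\eta-r_1)\chi(2c_0-r_2).
\]
Their $H^1$ norms are at most $C\e^{-2}$. By Lemma \ref{geom}(b),(c),
\[
\|\psi_+-\one_Jw\|+\|\psi_--\one_{M_-}w\|_{L^2(M_+)}\le C\e .
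\]
By Lemma \ref{geom}(a),(c), the function $\psi_+$ vanishes outside $\E_{\tau_2}(\eta-\e^2)$. Similarly, $\psi_-$ vanishes outside $\E_{\tau_1}(-\eta-\e^2)$, because a point of $\supp\psi_-\setminus U$ has $r_1<-2c_0$.

Apply Proposition \ref{cost} to the normalized functions $\psi_\pm$, with accuracy $\e^4$. Part (i) gives $h_*=P_+h_*$ and $k_*=P_-k_*$. Part (ii), for $\psi_+$, gives $f$, and we put $a_*=f_{tt}$. Then $Ea_*=0$, $\|Wk_*\|\le C$, and
\begin{gather*}
\|Wh_*-\one_Jw\|+\|WIa_*-\one_Jw\|+\|Wa_*\|+\|WI^2a_*\|\le C\e,\\
\|Wk_*-\one_{M_-}w\|_{L^2(M_+)}\le C\e .
\end{gather*}
The norms of these sources are at most $\exp(\beta^{N'})$ for a fixed $N'$. With $N=N'+1$ we get $\alpha(\|h_*\|^2+\|k_*\|^2+\|a_*\|^2)\le\e$. Since $J\cap M_-=\emptyset$, \eqref{D} gives $\beta^2\cD(Wh_*)\le C\beta^2\e^2=C\e$. Therefore
\begin{equation}\label{compare}
\F(h,a)\le\F(h_*,a_*)\le\|(1-\one_J)w\|^2+C\e .
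\end{equation}

Let $v=WP_+h$. By \eqref{compare}, $\|v\|\le C$ and $\cD(v)\le C\e$. As $v$ is supported in $M_+$, the second inequality in \eqref{D} yields
\[
|\bra v,(1-\one_J)w\cet|=|\bra v,\one_{M_-}w\cet|\le|\bra v,Wk_*\cet|+C\e\le C\sqrt\e .
\]
Hence $\|v-w\|^2\ge\|v-\one_Jw\|^2+\|(1-\one_J)w\|^2-C\sqrt\e$. Inserting this in \eqref{compare}, we obtain
\[
\|v-\one_Jw\|^2+\|v-WIa\|^2+\|Wa\|^2+\|WI^2a\|^2+\|Ea\|^2\le C\sqrt\e=C/\beta .\qedhere
\]
\end{proof}

\begin{lemma}\label{conv}
Under the assumptions of Theorem \ref{cutoff}, $\|F\|\le C/\alpha$ and $\|F_n-F\|\le1/\beta$.
\end{lemma}

\begin{proof}
The entries of $L$ that contain $\beta$ form a skew-adjoint operator. So for any $F'=(h',k',a')$,
\begin{align*}
\bra LF',F'\cet={}&\|WP_+h'\|^2+\|WP_+h'-WIa'\|^2+\|WP_-k'\|^2\\
&+\|Wa'\|^2+\|WI^2a'\|^2+\|Ea'\|^2\ge0 .
\end{align*}
Thus \eqref{system} gives $\|F\|\le C/\alpha$. Since $\|L\|\le C\beta$ and $\alpha\beta^2$ is small,
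\[
\|1-\alpha^2(L+\alpha)\|^2\le1-2\alpha^3+\alpha^4\|L+\alpha\|^2\le1-\alpha^3 .
\]
Moreover $\|\widetilde L-L\|\le C\beta\delta\le C\beta\alpha^3$. Hence $S=1-\alpha^2(\widetilde L+\alpha)$ has norm at most $1-\alpha^3/4$. By \eqref{scheme} and \eqref{system},
\[
F_{n+1}-F=S(F_n-F)+\alpha^2\big((L-\widetilde L)F+(P_+(\widetilde p-p),0,0)\big).
\]
Summing the geometric series, we find for $n\ge\alpha^{-4}$ that
\[
\|F_n-F\|\le C\alpha^{-1}e^{-n\alpha^3/4}+C\beta\delta\alpha^{-2}\le C\beta\alpha\le1/\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
By Lemma \ref{conv}, the estimate of Lemma \ref{minimizer} also holds for $a_n$, and $\|b\|\le C/\alpha$. We have $u^b(T)=WIa_n$ and $u^b_t(T)=Wa_n$. The function $v=u^{Ib}(T)=WI^2a_n$ is a weak solution of $\A v=-Wa_n$ with $\p_\nu v=Ea_n$, extended by zero outside $\Gamma$. The elliptic estimate
\[
\|v\|_{H^1(M)}\le C\big(\|v\|+\|Wa_n\|+\|Ea_n\|\big)
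\]
completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Proposition \ref{lower}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta_0=1/((4m+4)N)$, with $N$ from Theorem \ref{cutoff}. Then $\beta^N\le|\log\delta|^{1/2}$, so that theorem applies for small $\delta$. Its error bound is $C\beta^{-1/2}=C\eta^{m+1}$.

Put $m_J=\int_Jw^2\,dV$. By Lemma \ref{geom}(d) and $w(y)\ne0$, we have $m_J\ge c\eta^m$. Therefore
\[
\bra b,\widetilde p\cet=\bra u^b(T),w\cet+O(\delta/\alpha)=m_J+O(\eta^{m+1})=(1+O(\eta))\,m_J .
\]
So $b_\delta$ is well defined, and $\|b_\delta\|\le C\eta^{-m}\delta^{-1/3}\le\delta^{-1/2}$. Dividing the estimate of Theorem \ref{cutoff} by $\bra b,\widetilde p\cet$ gives
\[
\Big\|u^{b_\delta}(T)-\frac{\one_Jw}{\bra b,\widetilde p\cet}\Big\|+\|u^{b_\delta}_t(T)\|+\|u^{Ib_\delta}(T)\|_{H^1(M)}\le C\eta .
\]
As $J\subset B(y,C\sqrt\eta)$, this proves \eqref{rate2}. It also shows that
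\[
\bra u^{b_\delta}(T),\phi\cet=\int_J\frac\phi w\,\frac{w^2\,dV}{m_J}+O(\eta)\|\phi\|_\infty .
\]
The integral is an average of $\phi/w$ over points of $B(y,C\sqrt\eta)$. It differs from $\phi(y)/w(y)$ by at most $C\eta^{\varsigma/2}\|\phi\|_{C^{0,\varsigma}}$, which is \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\phi_k=\re(x_1+ix_2)^k$ and $\omega_k^2=k(k+m-1)$. Then $-\Delta\phi_k=\omega_k^2\phi_k$, $\phi_k(y)=1$ and $\|\phi_k\|_{C^{0,1}}\le Ck$. On $\p M$ we have $x_1^2+x_2^2\le3/4$, so $|\phi_k|+|\p_\nu\phi_k|\le Ce^{-ck}$ there.

Apply \eqref{green} to $e=\omega_k^{-1}\sin(\omega_k(t-T))\phi_k$. Since $\Lambda$ is bounded, we get
\[
|\bra u^b(T),\phi_k\cet|\le Ce^{-ck}\|b\| .
\]
If $k$ is the integer part of $1/(2C\e)$, the hypothesis shows that the left side is at least $1/2$. The claim follows.
\end{proof}

\end{document}
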